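\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal M}
\newcommand{\lsub}{\prec\prec_{\log}}
\newcommand{\Ll}{L_{\log_+}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A converse to the Weyl inequality]{A converse to the Weyl inequality, logarithmic monotonicity and H\"older type inequalities for $\tau$-measurable operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the norm of every symmetric Banach function space is monotone with respect to logarithmic submajorization. This removes the main hypothesis from the H\"older type inequalities of Dodds, Dodds, Sukochev and Zanin. More generally, we prove a converse to the Weyl inequality: in any symmetric quasi-Banach function space, a logarithmic submajorization becomes, after an arbitrarily small perturbation, a pointwise estimate by a finite geometric mean of rearrangements. It follows that, for continuous quasi-norms, the Weyl and H\"older inequalities hold for $\tau$-measurable operators if and only if their simplest commutative cases hold.
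\end{abstract}

\maketitle

\section{Introduction}

Let $(\M,\tau)$ be a semifinite von Neumann algebra. Building on work of Fack and Kosaki \cite{FK} and of Haagerup and Schultz \cite{HS}, Dodds, Dodds, Sukochev and Zanin \cite{DDSZ} proved that the determinant function
\[
\Lambda(t;x)=\exp\int_0^t\log\mu(s;x)\,ds,\qquad t>0,
\]
is submultiplicative on the algebra $\Ll(\tau)$. In terms of logarithmic submajorization, this Weyl inequality reads $xy\lsub\mu(x)\mu(y)$.

They derived norm inequalities from it in two ways. For a product $xy$, they strengthened it to a uniform majorization, which every symmetric norm respects \cite[Theorem 6.3]{DDSZ} (see also \cite{S}). Their general H\"older type inequality \cite[Proposition 5.7]{DDSZ}, due to Kosaki \cite{Ko} for trace ideals, is
\begin{equation}\label{holder}
\big\|\,|axb|^r\big\|_{E(\tau)}\le
\big\|\,|a^px|^{rp'/p}\big\|_{E(\tau)}^{1/p'}\,
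\big\|\,|xb^q|^{rq'/q}\big\|_{E(\tau)}^{1/q'},
\end{equation}
where $a,b\ge0$, $r>0$ and $1/p+1/q=1/p'+1/q'=1$. For this they had to assume that the norm of $E$ is monotone with respect to $\lsub$, or briefly \emph{log-monotone}. Fully symmetric spaces are log-monotone, and they asked for a log-monotone symmetric space which is not fully symmetric \cite[Remark 5.12]{DDSZ}.

Huang \cite{H} recently constructed two such spaces inside a Marcinkiewicz space. For general spaces, log-monotonicity has been known only up to a constant, or after an equivalent renorming. See Kalton \cite{K}, Fack \cite{Fa}, Huang, Sukochev, Xu and Zhu \cite{HSXZ}, and the result of Sukochev and Zanin for sequence spaces described in \cite{H}. A related linear result is that positive traces on logarithmically closed ideals are monotone with respect to $\lsub$ \cite{SZ2}.

Our aim is to determine exactly when the Weyl inequality and \eqref{holder} hold at the level of norms. In Section 3 we show that \emph{every symmetric Banach space of functions or sequences is log-monotone}, with its given norm. Indeed, $|g|^p\prec\prec|f|^p$ for a single $p<1$ already implies $\|g\|_E\le\|f\|_E$ (Theorem \ref{banach}). So the hypothesis in \cite{DDSZ} is redundant, and every symmetric space which is not fully symmetric answers the question raised there.

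That argument depends on convexity, and quasi-norms need not be log-monotone \cite{HSXZ}. To treat them we prove in Section 4 our main result, a converse to the Weyl inequality (Theorem \ref{main}). If $h$ is a decreasing function in a symmetric quasi-Banach space $E$, then there is $w\in E$ such that $g\lsub h$ holds if and only if, for every $\eps>0$,
\[
\mu(g)\le (f_1\cdots f_n)^{1/n}
\]
for finitely many rearrangements $f_i$ of $h+\eps w$. This is a multiplicative counterpart of the convex hull theorems of Braverman and Mekler \cite{BM}, Kalton and Sukochev \cite{KS}, and Kalton, Sukochev and Zanin \cite{KSZ}. In contrast with the additive theory of orbits in \cite{BM,KSZ}, it needs no condition on the dilation operators of $E$. It also extends the uniform majorization of \cite[Theorem 6.3]{DDSZ}, up to the term $\eps w$, from products to arbitrary logarithmic submajorizations.

Section 5 contains the applications to continuous quasi-norms. The inequality $\|xy\|_{E(\tau)}\le\|\mu(x)\mu(y)\|_E$ holds for operators if and only if $E$ is log-monotone, and this happens if and only if $\|\sqrt{fg}\|_E\le\|f\|_E$ for equimeasurable functions $f,g\ge0$ (Theorem \ref{weyl}). The inequality \eqref{holder} holds if and only if $\|\sqrt{fg}\|_E^2\le\|f\|_E\|g\|_E$ for all functions $f,g\ge0$ (Theorem \ref{hol}). The examples of Section 6 show that completeness, continuity and the term $\eps w$ cannot be dispensed with.

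\section{Preliminaries and notation}

We write $S(\tau)$ for the algebra of $\tau$-measurable operators affiliated with $\M$, where $\tau$ is a faithful normal semifinite trace, and $\mu(x)$ for the singular value function of $x\in S(\tau)$; see \cite{FK}. For $\M=L_\infty(0,\infty)$ with Lebesgue measure, $\mu(f)$ is the decreasing rearrangement of $|f|$. The word ``decreasing'' is meant in the wide sense. Functions $f,g\ge0$ are \emph{equimeasurable} if $\mu(f)=\mu(g)$. Dilations are given by $(\sigma_sf)(t)=f(t/s)$.

The set $\Ll(\tau)$ consists of those $x\in S(\tau)$ with $\int_0^1\log_+\mu(s;x)\,ds<\infty$. For functions we write $\Ll$. If $x,y$ belong to such sets, then $x\lsub y$ means $\Lambda(x)\le\Lambda(y)$. As usual, $x\prec\prec y$ means $\int_0^t\mu(x)\le\int_0^t\mu(y)$ for all $t>0$. The uniform majorization $x\lhd y$ means that, for some $\lambda\in\mathbb N$,
\[
\int_{\lambda a}^b\mu(x)\le\int_a^b\mu(y),\qquad 0\le\lambda a\le b.
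\]

A \emph{symmetric quasi-Banach space} on $(0,\infty)$ is a nonzero complete quasi-normed space $E$ of measurable functions such that $f\in E$ and $\mu(g)\le\mu(f)$ imply $g\in E$ and $\|g\|_E\le\|f\|_E$. We fix $\kappa\ge1$ with $\|f+g\|_E\le\kappa(\|f\|_E+\|g\|_E)$. If $\kappa=1$, then $E$ is a \emph{symmetric Banach space}. Spaces on $(0,1)$ and on $\mathbb N$ are defined in the same way, and sequences are identified with step functions. No Fatou property is assumed. We put $E(\tau)=\{x\in S(\tau):\mu(x)\in E\}$ and $\|x\|_{E(\tau)}=\|\mu(x)\|_E$.

Since $\sigma_2f$ is a disjoint sum of two copies of $f$, up to rearrangement, we have $\|\sigma_2f\|_E\le2\kappa\|f\|_E$. Hence $\chi_{(0,t)}\in E$ for all $t$. The estimate $\mu(t;f)\|\chi_{(0,t)}\|_E\le\|f\|_E$ shows that convergence in $E$ implies convergence in measure.

The quasi-norm is \emph{continuous} if $\|f_n-f\|_E\to0$ implies $\|f_n\|_E\to\|f\|_E$. All norms and all $p$-norms are continuous. The space $E$ is \emph{log-monotone} if $h\in E$ and $g\lsub h$ imply $g\in E$ and $\|g\|_E\le\|h\|_E$. It is \emph{fully symmetric} if the same holds with $\prec\prec$ in place of $\lsub$.

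We quote the following from \cite[Propositions 3.1, 3.2, 5.5 and Theorem 4.2]{DDSZ}.

\begin{prop}\label{known}
The set $\Ll(\tau)$ is a $*$-algebra containing $\M$. For $x,y,a,b\in\Ll(\tau)$ the following hold.
\begin{enumerate}
\item[(i)] $\Lambda(xy)\le\Lambda(x)\Lambda(y)$.
\item[(ii)] If $x\lsub y$, then $|x|^p\prec\prec|y|^p$ for all $p>0$.
\item[(iii)] If $a,b\ge0$ and $p,q>1$ satisfy $1/p+1/q=1$, then
$\Lambda(axb)\le\Lambda(a^px)^{1/p}\Lambda(xb^q)^{1/q}$.
\end{enumerate}
\end{prop}

The next result is due to Kalton and Sukochev \cite[Theorems 5.4 and 6.3]{KS}; see also \cite[Section 2]{SZ1}. It is used only in Section 3.

\begin{thm}\label{KS}
Let $E$ be a symmetric Banach space on $(0,\infty)$, $(0,1)$ or $\mathbb N$. If $f\in E$ and $g\lhd f$, then $g\in E$ and $\|g\|_E\le\|f\|_E$.
\end{thm}

\section{Symmetric norms are log-monotone}

The idea of this section is that a proper convexification of $E$ has small dilation norms. The relevance of small dilation norms to submajorization goes back to \cite{BM}, and logarithmic averages of the Hardy operator like the one below occur in \cite{SZ1}.

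\begin{thm}\label{banach}
Let $E$ be a symmetric Banach space on $(0,\infty)$, $(0,1)$ or $\mathbb N$, and let $0<p<1$. If $f\in E$ and $|g|^p\prec\prec|f|^p$, then $g\in E$ and $\|g\|_E\le\|f\|_E$. In particular, $E$ is log-monotone.
\end{thm}

\begin{proof}
Let $F=\{u:|u|^{1/p}\in E\}$ with $\|u\|_F=\|\,|u|^{1/p}\|_E^p$. This convexification of $E$ is a symmetric Banach space (see \cite[Section 1.d]{LT}), and $\|\sigma_2\|_{F\to F}\le2^p<2$. Put $u=\mu(f)^p$ and $v=\mu(g)^p$. The series $z=\sum_{k\ge1}2^{-k}\sigma_{2^k}u$ converges in $F$. Its sum is decreasing, and
\[
\frac1t\int_0^tu\le\sum_{k\ge1}2^{-k}u(2^{-k}t)=z(t).
\]
Let $\lambda\ge2$ be an integer and let $0<\lambda a\le b$ (with $b\le1$ for spaces on $(0,1)$). Then
\[
\int_a^bz\ge\int_a^{\lambda a}\frac{dt}t\int_0^au=\log\lambda\int_0^au .
\]
Since $v\prec\prec u$, it follows that
\[
\int_{\lambda a}^bv\le\int_0^bu=\int_a^bu+\int_0^au\le\int_a^b\Big(u+\frac z{\log\lambda}\Big).
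\]
The same inequality is clear for $a=0$. Thus $v\lhd u+z/\log\lambda$. By Theorem \ref{KS}, $v\in F$ and $\|v\|_F\le\|u\|_F+\|z\|_F/\log\lambda$. Letting $\lambda\to\infty$ proves the first assertion. The second follows from Proposition \ref{known}(ii).
\end{proof}

\begin{rem}
The range $p<1$ is optimal, since for $p=1$ the conclusion says that $E$ is fully symmetric. There are symmetric Banach spaces on $(0,\infty)$ which are not even closed subspaces of a fully symmetric space \cite{SSS}. By Theorem \ref{banach}, these too are log-monotone.
\end{rem}

\begin{cor}\label{cor3}
Let $E$ be a symmetric Banach space.
\begin{enumerate}
\item[(i)] If $E$ is a space on $(0,\infty)$, $0\le a,b\in\Ll(\tau)$, $r\ge1$ and $a^rb^r\in E(\tau)$, then $|ab|^r\in E(\tau)$ and $\|\,|ab|^r\|_{E(\tau)}\le\|a^rb^r\|_{E(\tau)}$.
\item[(ii)] If $E$ is a sequence space and $T$ is a compact operator with $\mu(T)\in E$, then the eigenvalue sequence $\lambda(T)$ lies in $E$ and $\|\lambda(T)\|_E\le\|\mu(T)\|_E$.
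\end{enumerate}
\end{cor}

\begin{proof}
Apply Theorem \ref{banach} to the Araki--Lieb--Thirring inequality $|ab|^r\lsub a^rb^r$ of Kosaki and Han, in the form \cite[Corollary 5.3]{DDSZ}, and to Weyl's inequality $\lambda(T)\lsub\mu(T)$ \cite{W}.
\end{proof}

\section{A converse to the Weyl inequality}

From now on, $E$ is a symmetric quasi-Banach space on $(0,\infty)$. If $f_1,\dots,f_n$ are rearrangements of $h\in\Ll$, then Proposition \ref{known}(i) gives $(f_1\cdots f_n)^{1/n}\lsub h$. The following theorem says that, up to a small perturbation, all logarithmic submajorizations in $E$ arise in this way.

\begin{thm}\label{main}
Let $0\ne h=\mu(h)\in E$. There is a decreasing function $w\in E$, $w\ge h$, such that for every $g=\mu(g)\in\Ll$ the following are equivalent.
\begin{enumerate}
\item[(i)] $g\lsub h$.
\item[(ii)] For every $\eps>0$ there are measure preserving bijections $\pi_1,\dots,\pi_n$ of $(0,\infty)$ such that
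\begin{equation}\label{pointwise}
g\le\prod_{i=1}^n\big((h+\eps w)\circ\pi_i\big)^{1/n}.
\end{equation}
\end{enumerate}
In {\rm(ii)} one can arrange that $n$ is a power of $2$ and that $\pi_i(t)\ge t/L$ for all $i$ and $t$, where the integers $n$ and $L$ depend only on $\eps$ and $\kappa$.
\end{thm}

We first reduce to functions which decrease slowly. For $B\ge1$ and $\alpha>0$, call a decreasing function $h:(0,\infty)\to(0,\infty)$ \emph{$(B,\alpha)$-regular} if
\[
h(s)\le B(t/s)^\alpha h(t),\qquad 0<s\le t.
\]
The series in the next lemma is a standard device; compare \cite{K}.

\begin{lem}\label{majorant}
Let $A=4\kappa^2$ and $\alpha=\log_2A$. If $0\ne h=\mu(h)\in E$, then $w=\sum_{k\ge0}A^{-k}\sigma_{2^k}h$ belongs to $E$, is $(A,\alpha)$-regular, and satisfies $w\ge h$. In particular, $E\subseteq\Ll$.
\end{lem}

\begin{proof}
The $k$-th term has quasi-norm at most $(2\kappa)^{-k}\|h\|_E$. The sum of the terms with $l\le k\le m$ therefore has quasi-norm at most
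\[
\sum_{k=l}^m\kappa^{k-l+1}(2\kappa)^{-k}\|h\|_E\le2^{1-l}\kappa\|h\|_E .
\]
So the series converges in $E$, hence in measure, and $w\in E$. The function $w$ is decreasing, and so it is finite everywhere. It is strictly positive because $h>0$ near $0$. Finally, shifting the summation index gives $w(t/2)\le Aw(t)$, and iteration gives regularity.
\end{proof}

The main step is to cut the half-line into blocks, on each of which the problem is finite-dimensional with a uniform bound on the dimension.

\begin{prop}\label{regular}
Let $h$ be $(B,\alpha)$-regular, let $g=\mu(g)\lsub h$, and let $\delta>0$. There are a power $n$ of $2$ and an integer $L$, depending only on $B,\alpha,\delta$, and measure preserving bijections $\pi_1,\dots,\pi_n$ of $(0,\infty)$ with $\pi_i(t)\ge t/L$, such that
\[
g\le e^{3\delta}\prod_{i=1}^n(h\circ\pi_i)^{1/n}.
\]
\end{prop}

\begin{proof}
Put $u=\log h$, $v=\log g$ and $K=\log B+\alpha$. The function $v$ may take the value $-\infty$. Integrating the regularity condition gives
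\begin{equation}\label{osc}
\int_0^a\big(u(s)-u(t)\big)\,ds\le a\big(K+\alpha\log(t/a)\big),\qquad 0<a\le t.
\end{equation}

\emph{Step 1: passage to step functions.} Fix an integer $N\ge2K/\delta$, put $\rho=1+1/N$, and consider the grid
\[
\Gamma=\{2^k(1+j/N):k\in\mathbb Z,\ 0\le j<N\}.
\]
Consecutive points $c<c'$ of $\Gamma$ satisfy $c'\le\rho c$. On the cell $[c,c')$ put $U=u(c')$ and $V=v(c)$. Then $U$ and $V$ are decreasing, and
\[
u(\rho s)\le U(s)\le u(s),\qquad v(s)\le V(s)\le v(s/\rho),\qquad s>0.
\]
Let $\bar u(t)=\frac1t\int_0^tu$. By \eqref{osc} with $a=t$, we have $-t\bar u'(t)=\bar u(t)-u(t)\le K$ almost everywhere. Hence $\bar u(t/\rho)-\bar u(\rho t)\le2K\log\rho\le\delta$. Since $g\lsub h$, we obtain
\begin{equation}\label{disc}
\int_0^tV\le t\,\bar u(t/\rho)\le t\,\bar u(\rho t)+\delta t\le\int_0^t(U+\delta),\qquad t>0.
\end{equation}

\emph{Step 2: cut points.} Call $c\in\Gamma$ a \emph{cut point} if
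\begin{equation}\label{cut}
\int_c^tV\le\int_c^t(U+2\delta)\qquad\text{for all }t>c.
\end{equation}
Fix a power $\lambda\ge2$ of $2$ such that $\delta(r-1)>\delta+K+\alpha\log(2r)$ for all $r\ge\lambda$. We claim that $[a,\lambda a)$ contains a cut point for every $a\in\Gamma$.

For $t\ge a$ let $D(t)=\int_a^t(U+2\delta-V)\in(-\infty,\infty]$. Suppose that $D(t)<0$. Then $V(s)>U(s)$ for some $s\in[a,t)$, so $V(a)>u(2t)$. Thus $V>u(2t)$ on $(0,a)$. Using in turn $D(t)<0$, \eqref{disc} and \eqref{osc}, we get
\begin{align*}
\delta(t-a)&<\int_a^t(V-U-\delta)\le\int_0^a(U+\delta-V)\\
&\le\delta a+\int_0^a\big(u(s)-u(2t)\big)\,ds\le a\big(\delta+K+\alpha\log(2t/a)\big).
\end{align*}
By the choice of $\lambda$, this forces $t<\lambda a$.

So $D\ge0$ on $[\lambda a,\infty)$, while $D(a)=0$. Moreover $D$ is continuous and affine on cells up to the first grid point, if any, at which $V=-\infty$, and equals $+\infty$ beyond that point. Therefore $D$ attains a finite minimum over $[a,\infty)$ at some $c\in\Gamma\cap[a,\lambda a)$. The inequality $D(t)\ge D(c)$ for $t>c$ is exactly \eqref{cut}, and the claim is proved.

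\emph{Step 3: the blocks.} For $k\in\mathbb Z$ choose a cut point $c_k\in[\lambda^k,\lambda^{k+1})$. The intervals $I_k=[c_k,c_{k+1})\subseteq[\lambda^k,\lambda^{k+2})$ partition $(0,\infty)$. Every point of $\Gamma\cap[\lambda^k,\infty)$ is an integer multiple of $\lambda^k/N$. Hence $I_k$ splits into at most $d=N\lambda^2$ half-open intervals of length $\lambda^k/N$, on each of which $U$ and $V$ are constant.

Fix $k$, and let $\xi$ and $\eta$ be the decreasing vectors formed by the values of $U+2\delta$ and $V$ on these intervals. By \eqref{cut},
\[
\eta_1+\dots+\eta_j\le\xi_1+\dots+\xi_j\qquad\text{for all }j.
\]
These inequalities survive if we replace each entry $-\infty$ of $\eta$ by one real number lying below all finite entries of $\xi$ and $\eta$, and we do so. By regularity, any two entries of $\xi$ differ by at most $R=\log B+2\alpha\log\lambda$.

By the classical description of weak majorization \cite[Theorems II.1.10 and II.2.8]{Bh}, we have
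\[
\eta\le\sum_\gamma\theta_\gamma\,\xi\circ\gamma
\]
coordinatewise, where the right side is a convex combination over at most $d!$ permutations $\gamma$. Fix a power $n$ of $2$ with $n\ge d!\,R/\delta$; it does not depend on $k$. Form a list $\gamma_1,\dots,\gamma_n$ by taking each $\gamma$ exactly $\lfloor n\theta_\gamma\rfloor$ times and filling the remaining places with the identity. The convex combinations $\sum\theta_\gamma\,\xi\circ\gamma$ and $\frac1n\sum\xi\circ\gamma_i$ agree except for a total weight of at most $d!/n$. So their coordinates differ by at most $R\,d!/n\le\delta$, and
\[
\eta\le\delta+\frac1n\sum_{i=1}^n\xi\circ\gamma_i .
\]

Let $\pi_i$ act on $I_k$ by translating its subintervals according to $\gamma_i$. Doing this for every $k$ defines measure preserving bijections of $(0,\infty)$. They preserve each $I_k$, so $\pi_i(t)\ge t/\lambda^2$. Finally,
\[
v\le V\le3\delta+\frac1n\sum_{i=1}^nU\circ\pi_i\le3\delta+\frac1n\sum_{i=1}^nu\circ\pi_i,
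\]
which is the assertion with $L=\lambda^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $w$, $A$ and $\alpha$ be as in Lemma \ref{majorant}. Assume (i), fix $\eps>0$ and put $h'=h+\frac\eps2w$. Since $\frac\eps2w\le h'\le(1+\frac\eps2)w$, the function $h'$ is $(B,\alpha)$-regular with $B=A(1+2/\eps)$. Define $\delta>0$ by $(e^{3\delta}-1)(1+\frac\eps2)=\frac\eps2$, so that $e^{3\delta}h'\le h+\eps w$. As $g\lsub h'$, Proposition \ref{regular} gives (ii) together with the final assertion.

Conversely, \eqref{pointwise} and Proposition \ref{known}(i) give $g\lsub h+\eps w$. Letting $\eps\downarrow0$, we obtain (i) by monotone convergence.
\end{proof}

The next corollary should be compared with \cite[Theorem 6.3]{DDSZ}, which treats the pair $g=\mu(xy)$, $h=\mu(x)\mu(y)$. For that pair no perturbation is needed. For general pairs it is, by Example \ref{ex1}.

\begin{cor}\label{uniform}
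Let $h$ and $w$ be as in Theorem \ref{main}, and let $g=\mu(g)\lsub h$. Let $\varphi:[0,\infty)\to[0,\infty)$ be continuous and increasing, with $\varphi\circ\exp$ convex. Then $\varphi(g)\lhd\varphi(h+\eps w)$ for every $\eps>0$.
\end{cor}

\begin{proof}
Put $\psi=\varphi(h+\eps w)$. By \eqref{pointwise} and convexity, $\varphi(g)\le\frac1n\sum\psi\circ\pi_i$. If $0\le La\le b$, then $\pi_i$ maps $(La,b)$ onto a subset of $(a,\infty)$ of measure at most $b-a$. Since $\psi$ is decreasing and nonnegative, $\int_{La}^b\psi\circ\pi_i\le\int_a^b\psi$.
\end{proof}

\section{Weyl and H\"older type inequalities in quasi-Banach spaces}

We now identify the best constant in the norm form of the Weyl inequality, and show that the case of constant one is decided by a single commutative inequality.

\begin{thm}\label{weyl}
Suppose that the quasi-norm of $E$ is continuous, and let $C\ge1$. The following are equivalent.
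\begin{enumerate}
\item[(i)] $\|(f_1\cdots f_n)^{1/n}\|_E\le C\|f_1\|_E$ for all $n$ and all equimeasurable $0\le f_1,\dots,f_n\in E$.
\item[(ii)] If $h\in E$ and $g\lsub h$, then $g\in E$ and $\|g\|_E\le C\|h\|_E$.
\item[(iii)] For every $(\M,\tau)$, every $n$ and all $x_1,\dots,x_n\in S(\tau)$ with $\mu(x_1)\cdots\mu(x_n)\in E$, the product $x_1\cdots x_n$ lies in $E(\tau)$ and
\[
\|x_1\cdots x_n\|_{E(\tau)}\le C\|\mu(x_1)\cdots\mu(x_n)\|_E .
\]
\end{enumerate}
If $C=1$, it suffices to require {\rm(i)} or {\rm(iii)} for $n=2$. Thus $E$ is log-monotone if and only if
\begin{equation}\label{two}
\|\sqrt{fg}\|_E\le\|f\|_E\qquad\text{for all equimeasurable }0\le f,g\in E.
\end{equation}
\end{thm}

Geometric means of elements of $E$ lie in $E$, since they are dominated by arithmetic means. For the same reason every symmetric norm satisfies \eqref{two}. This gives a second proof that symmetric Banach spaces on $(0,\infty)$ are log-monotone, which does not use Theorem \ref{KS}.

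The passage from two factors to many requires an argument, because $\sqrt{f_1f_2}$ and $\sqrt{f_3f_4}$ need not be equimeasurable.

\begin{lem}\label{dyadic}
If \eqref{two} holds, then Theorem \ref{weyl}{\rm(i)} holds with $C=1$ for every $n=2^k$.
\end{lem}

\begin{proof}
Give $\Omega=(0,\infty)\times\{0,1\}^k$ the product of Lebesgue measure and the uniform probability measure. As a measure space $\Omega$ is isomorphic to $(0,\infty)$, so we may regard $E$ as a space on $\Omega$. Index the $n$ functions by $\omega\in\{0,1\}^k$ and put $F_0(t,\omega)=f_\omega(t)$. Then $F_0$ is equimeasurable with each $f_\omega$.

Let $\beta_j:\Omega\to\Omega$ flip the $j$-th coordinate of $\omega$, and define
\[
F_j=\sqrt{F_{j-1}\cdot(F_{j-1}\circ\beta_j)},\qquad 1\le j\le k.
\]
By \eqref{two}, $\|F_j\|_E\le\|F_{j-1}\|_E$. Since $F_k(t,\omega)=\prod_{\omega'}f_{\omega'}(t)^{1/n}$, the lemma follows.
\end{proof}

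\begin{proof}[Proof of Theorem \ref{weyl}]
(i)$\Rightarrow$(ii). We may assume that $g=\mu(g)$ and $h=\mu(h)\ne0$. By Theorem \ref{main} and (i), $g\in E$ and $\|g\|_E\le C\|h+\eps w\|_E$ for every $\eps>0$. Now let $\eps\to0$ and use continuity. Note that (i) was needed only for powers of $2$.

(ii)$\Rightarrow$(iii). We may assume that no $x_i$ vanishes. Near $0$, each $\mu(x_i)$ is then dominated by a multiple of $h=\mu(x_1)\cdots\mu(x_n)$. Since $h\in E\subseteq\Ll$, each $x_i$ lies in $\Ll(\tau)$. Proposition \ref{known}(i) gives $x_1\cdots x_n\lsub h$, and (ii) applies.

(iii)$\Rightarrow$(i). For each fixed $n$, take $\M=L_\infty(0,\infty)$ and $x_i=f_i^{1/n}$.

Finally, let $C=1$. The case $n=2$ of (iii) implies \eqref{two}. By Lemma \ref{dyadic} and the first paragraph, \eqref{two} implies (ii).
\end{proof}

\begin{rem}
It is proved in \cite{HSXZ} that, if $E$ is log-monotone and $\M$ is a semifinite factor, then the map $x\mapsto axb$ from $\M$ to $E(\tau)$ has norm $\|\mu(a)\mu(b)\|_E$. For complete continuous quasi-norms, Theorem \ref{weyl} supplies the converse. Suppose the formula holds in one factor of type II$_\infty$. Taking $x=\mathbf 1$ and $a,b$ affiliated with a copy of $L_\infty(0,\infty)$ gives \eqref{two}, so $E$ is log-monotone.
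\end{rem}

To prove \eqref{holder} for arbitrary $\tau$-measurable operators, we need Proposition \ref{known}(iii) without integrability assumptions on the separate factors.

\begin{lem}\label{approx}
Let $a,b,x\in S(\tau)$ with $a,b\ge0$, and let $p,q>1$ satisfy $1/p+1/q=1$. If $a^px$ and $xb^q$ lie in $\Ll(\tau)$, then so does $axb$, and
\[
\Lambda(axb)\le\Lambda(a^px)^{1/p}\Lambda(xb^q)^{1/q}.
\]
\end{lem}

\begin{proof}
Denote the right side by $\Phi$, and assume that $z=axb\ne0$. Put $e_n=\chi_{[1/n,n]}(a)$, $a_n=ae_n$, $b_n=b\chi_{[0,n]}(b)$ and $x_n=e_nx$. The operators $a_n,b_n$ are bounded. Also $x_n\in\Ll(\tau)$, being the product of the bounded operator $a^{-p}e_n$ and $a^px$. Since $\mu(a_n^px_n)\le\mu(a^px)$ and $\mu(x_nb_n^q)\le\mu(xb^q)$, Proposition \ref{known}(iii) gives $\Lambda(z_n)\le\Phi$ for $z_n=a_nx_nb_n=a_nxb_n$.

We have $a_n\to a$ and $b_n\to b$ in measure, so $z_n\to z$ in measure. Hence $\mu(z)\le\liminf\mu(z_n)$ by \cite[Lemma 3.4]{FK}. Let $t_0=\sup\{t:\mu(t;z)>0\}$. If $t<t_0$, then for large $n$ the functions $\log\mu(z_n)$ are uniformly bounded below on $(0,t)$. Fatou's lemma gives $\Lambda(t;z)\le\Phi(t)$, and in particular $z\in\Ll(\tau)$. If $t_0<\infty$, the inequality extends to $t=t_0$ by left continuity, and it is trivial for $t>t_0$.
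\end{proof}

\begin{thm}\label{hol}
Suppose that the quasi-norm of $E$ is continuous. The following are equivalent.
\begin{enumerate}
\item[(i)] $\|\sqrt{fg}\|_E^2\le\|f\|_E\|g\|_E$ for all $0\le f,g\in E$.
\item[(ii)] For every $(\M,\tau)$, all $a,b,x\in S(\tau)$ with $a,b\ge0$, all $r>0$ and all conjugate pairs $(p,q)$, $(p',q')$ in $(1,\infty)$, the inequality \eqref{holder} holds whenever the two operators on its right side belong to $E(\tau)$.
\end{enumerate}
In particular, \eqref{holder} holds in every symmetric Banach space on $(0,\infty)$.
\end{thm}

\begin{proof}
To deduce (i) from (ii), take $\M=L_\infty(0,\infty)$, $a=\sqrt f$, $b=\sqrt g$, $x=1$, $r=1$ and $p=p'=2$.

Assume (i). Then \eqref{two} holds, so $E$ is log-monotone by Theorem \ref{weyl}. If $0\le f,g\in E$ and $fg\ne0$, then the function $\theta\mapsto\log\|f^\theta g^{1-\theta}\|_E$ on $[0,1]$ is midpoint convex by (i). It is bounded above by $\log\|f+g\|_E$, and so it is convex. Hence, for all $0\le f,g\in E$,
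\begin{equation}\label{weighted}
\|f^\theta g^{1-\theta}\|_E\le\|f\|_E^\theta\|g\|_E^{1-\theta},\qquad0<\theta<1.
\end{equation}
Now put $f=\mu(a^px)^{rp'/p}$ and $g=\mu(xb^q)^{rq'/q}$. These lie in $E\subseteq\Ll$, so Lemma \ref{approx} applies and gives
\[
|axb|^r\lsub f^{1/p'}g^{1/q'}.
\]
Log-monotonicity and \eqref{weighted} yield \eqref{holder}.

Finally, a norm satisfies (i), as one sees by optimizing over $s>0$ in $\sqrt{fg}\le\frac12(sf+s^{-1}g)$.
\end{proof}

Corollaries 5.8--5.10 and Proposition 5.11 of \cite{DDSZ} are deduced there from \eqref{holder}. They are therefore valid in every symmetric Banach space on $(0,\infty)$.

\section{Sharpness of the hypotheses}

\begin{exa}\label{ex1}
Put $t_0=0$ and $t_k=k!$ for $k\ge1$. Let $h$ equal $h_k$ on $[t_{k-1},t_k)$, where $h_1=1$, $h_{2k}=h_{2k-1}$, and $0<h_{2k+1}<h_{2k}$ is to be chosen. Let $g=1$ on $(0,1)$. On $[t_{2k-1},t_{2k+1})$, let $g$ be the geometric mean of $h$ over that interval. This mean is $h_{2k}^{\theta_k}h_{2k+1}^{1-\theta_k}$, where $\theta_k\in(0,1)$ depends only on $k$. Choose $h_{2k+1}$ so small that the mean exceeds $kh_{2k+1}$.

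The function $g$ is decreasing. Also $g\lsub h$, because $\int_0^t\log g$ is a piecewise linear interpolant of the concave function $\int_0^t\log h$. At $t=kt_{2k}$ we have $g(t)>k(\sigma_kh)(t)$. Hence $g$ does not belong to the linear space
\[
J=\{f:\mu(f)\le k\sigma_kh\text{ for some }k\in\mathbb N\}\subseteq L_\infty .
\]
This has three consequences.

(a) The symmetrically normed space $(J,\|\cdot\|_\infty)$ is not log-monotone. So completeness is needed in Theorems \ref{banach} and \ref{weyl}.

(b) Every finite geometric mean of rearrangements of $Ch$ lies in $J$. So does every $f\lhd Ch$, as one sees by taking $b=2\lambda a$ in the definition. Thus $h+\eps w$ cannot be replaced by any multiple of $h$ in Theorem \ref{main} or Corollary \ref{uniform}.

(c) On $L_\infty$ define $\|f\|=\|f\|_\infty$ for $f\in J$, and $\|f\|=2\|f\|_\infty$ otherwise. This is a complete symmetric quasi-norm. It satisfies \eqref{two}, since the geometric mean of two elements of $J$ lies in $J$. But $\|g\|=2>1=\|h\|$. So continuity is needed in Theorem \ref{weyl}.
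\end{exa}

\begin{exa}
The conditions in Theorems \ref{weyl} and \ref{hol} are different. On $L_1+L_\infty$ put
\[
\|f\|=\min\Big\{\int_0^1\mu(f),\ \frac12\int_0^4\mu(f)\Big\}.
\]
As the minimum of two equivalent fully symmetric norms, this is a continuous log-monotone quasi-norm. For $f=\chi_{(0,4)}$ and $g=\chi_{(0,1)}+\frac19\chi_{[1,4)}$ we have $\|f\|=\|\sqrt{fg}\|=1$ and $\|g\|=\frac23$. Hence \eqref{holder} fails.
\end{exa}

\begin{exa}
The quasi-norm $\sup_tt^{1/p}\mu(t;f)$ of weak $L_p$ is continuous, but it is not log-monotone \cite{HSXZ}. For it, the best constant in Theorem \ref{weyl} is $e^{1/p}$. Indeed, let $h(t)=t^{-1/p}$. If $g\lsub h$, then $\mu(t;g)\le\Lambda(t;h)^{1/t}=e^{1/p}t^{-1/p}$. The function $g=e^{1/p}\chi_{(0,1)}$ satisfies $g\lsub h$ and has quasi-norm $e^{1/p}$.
\end{exa}

\end{document}
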